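\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bb}{\underline{b}}
\newcommand{\invlim}{\varprojlim}

\begin{document}
\title[Words along arcs in one-dimensional inverse limits]
{Words along Arcs in One-dimensional Inverse Limits: A Short Proof of the
Barge--Jacklitch--Vago Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be surjective Markov maps of wedges of circles whose inverse
limits have distinguished base points. Barge, Jacklitch and Vago proved that
the two limits are homeomorphic exactly when the substitutions of $f$ and $g$
are weakly equivalent. We give a short, self-contained proof that uses neither
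matchboxes nor Brown's approximation theorem. It rests on the fact that two
uniformly close loops, which can turn back only at the branch point, spell the
same word. The argument also applies to punctured inverse limits and to
arbitrary sequences of surjective Markov maps.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}
Since the work of Williams \cite{W} on hyperbolic attractors, inverse limits of
graph maps have been standard models for one-dimensional invariant sets. One
would like to decide from the combinatorics of two maps whether their limits are
homeomorphic. Barge and Diamond \cite{BD1} found a necessary condition, weak
equivalence of transition matrices. For Markov maps of wedges of circles, Barge,
Jacklitch and Vago \cite[Theorem 1.16]{BJV} showed that weak equivalence of
substitutions is both necessary and sufficient, provided that the base points of
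the limits are distinguished. Later classifications, of substitution tiling
spaces in \cite{BD2} and of minimal flow spaces in \cite{CH}, overcome the
absence of a distinguished point. They concern spaces that carry a flow without
fixed points, and so do not cover the folds and branch points treated in
\cite{BJV}. The purpose of this paper is to give a short proof of the theorem of
\cite{BJV} in its full generality (Theorem \ref{main}).

The original proof of necessity cuts the image of a matchbox into finitely many
smaller matchboxes, each with a coherent orientation and a common cross-section,
and checks that they meet every match at a deep level
\cite[Lemmas 1.12--1.15]{BJV}. We replace this by a statement about two nearby
loops in a wedge of circles (Lemma \ref{close}) and uniform continuity. The
original proof of sufficiency removes flat spots with Brown's approximation
theorem \cite{Bro}, and then factors iterates of the given maps exactly. We need
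neither step, because we build the homeomorphism away from the base point, for
sequences of bonding maps (Lemma \ref{pattern}). Finally, one local test
recognizes the base point, with no description of neighborhoods as products.
Section 1 uses only elementary point-set topology.

Several ingredients are due to others. From \cite{BJV} we keep the plan of
interleaving levels of the two limits, the lifting of homeomorphisms one level
at a time, the use of maps that are constant near the branch point, and the
triods and hairpins that mark the base point. The pointed form of the theorem is
implicit there, and a counterpart for flow spaces is proved in \cite{CH}. Holte
\cite{H} and Raines \cite{R} proved versions of Lemma \ref{pattern} for a single
Markov map of an interval or a graph. The comparison of inverse limits through
maps that agree only approximately goes back to Mioduszewski \cite{M}. The last
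section records two consequences of the pointed theorem.

\section{Main Results}
Let $X_n$ be the wedge of $n$ oriented circles $S_1,\ldots,S_n$ at a point $b$.
Give each circle length one, and give $X_n$ the path metric $d$. We regard the
letters of $\A_n=\{a_1,\ldots,a_n,\bar a_1,\ldots,\bar a_n\}$ as loops
$[0,1]\to X_n$ based at $b$: the loop $a_i$ goes once around $S_i$ in the
positive direction at unit speed, and $\bar c(t)=c(1-t)$ for each letter $c$.
Let $\W(\A_n)$ be the set of nonempty words, and put
$\overline{c_1\ldots c_r}=\bar c_r\ldots\bar c_1$. Words are never reduced. A
{\em substitution} is a function $\tau:\A_n\to\W(\A_m)$ with
$\tau(\bar c)=\overline{\tau(c)}$, extended to words by concatenation.
Substitutions $\chi:\A_n\to\W(\A_n)$ and $\psi:\A_m\to\W(\A_m)$ are {\em weakly
equivalent}, written $\chi\sim_w\psi$, if there are positive integers $n_i,m_i$
and substitutions $\sigma_i:\A_m\to\W(\A_n)$, $\tau_i:\A_n\to\W(\A_m)$ with
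$$\sigma_i\tau_i=\chi^{n_i},\qquad \tau_i\sigma_{i+1}=\psi^{m_i}
\qquad(i=1,2,\ldots).$$

Let $u:[0,1]\to X_n$ be a loop based at $b$. The components of
$u^{-1}(X_n\setminus\{b\})$ are its {\em excursions}, and $u$ is a {\em Markov
loop} if it is one-to-one on each of them. On the closure of an excursion, $u$
is then an increasing reparametrization of a letter. By uniform continuity there
are only finitely many excursions. Their letters, taken in order, form the
(possibly empty) {\em word} $w(u)$.

A map $f:X_n\to X_m$ is {\em Markov} if, for each letter $c$, the loop
$f\circ c$ is Markov and has a nonempty word. Its {\em pattern} is the
substitution $\chi_f(c)=w(f\circ c)$. Clearly $w(f\circ u)=\chi_f(w(u))$ for
every Markov loop $u$, so that $\chi_{f\circ g}=\chi_f\chi_g$. Every
substitution $\tau$ is a pattern: let $f\circ a_i$ run through the loops of
$\tau(a_i)$, at any speeds and with or without pauses at $b$. Whether a Markov
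map is onto depends only on its pattern.

Let $\M$ be the set of surjective Markov maps $X_n\to X_n$, $n\ge1$. In
\cite{BJV} this class is described as the piecewise monotone surjections that
fix $b$, collapse no circle, and are locally one-to-one off $f^{-1}(b)$. The
descriptions agree, since a locally one-to-one map between open arcs is
one-to-one.

For Markov maps $f_k:X_n\to X_n$, $k\ge1$, let $\invlim f_k$ be the compact
space of sequences $x=(x_0,x_1,\ldots)$ with $f_k(x_k)=x_{k-1}$. We write
$\invlim f$ when every $f_k$ is $f$. Put $\pi_k(x)=x_k$ and $\bb=(b,b,\ldots)$.
A homeomorphism is {\em pointed} if it takes $\bb$ to $\bb$. We use the metric
$D(x,y)=\max_k2^{-k}d(x_k,y_k)$, for which
\begin{equation}\label{fibre}
x_k=y_k\quad\Longrightarrow\quad D(x,y)<2^{-k}.
\end{equation}

\begin{lemma}\label{pattern}
If $f_k,g_k:X_n\to X_n$ are Markov maps with $\chi_{f_k}=\chi_{g_k}$ for all
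$k\ge1$, then there is a pointed homeomorphism from $Z=\invlim f_k$ to
$Z'=\invlim g_k$.
\end{lemma}

\begin{proof}
A {\em window} is a union of $n$ closed arcs, one in each
$S_i\setminus\{b\}$. Every compact subset of $X_n\setminus\{b\}$ lies in the
interior of a window. By \eqref{fibre}, the $k$-th coordinates of the points of
$Z$ and $Z'$ with $D(x,\bb)\ge2^{-k}$ form such a compact set. Choose windows
$I_0,I_1,\ldots$ in turn, so that the interior of $I_k$ contains this set and,
for $k\ge1$, also contains $f_k^{-1}(I_{k-1})\cup g_k^{-1}(I_{k-1})$.

Starting from the identity $h_0$, we define homeomorphisms $h_k:I_k\to I_k$,
which preserve each arc and its orientation, such that
\begin{equation}\label{lift}
h_k\bigl(f_k^{-1}(I_{k-1})\bigr)=g_k^{-1}(I_{k-1}),\qquad
g_kh_k=h_{k-1}f_k\ \text{ on }f_k^{-1}(I_{k-1}).
\end{equation}
In $S_i$, each of the two preimages consists of disjoint closed arcs, one for
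each letter of $\chi_{f_k}(a_i)=\chi_{g_k}(a_i)$. Corresponding arcs $J$ and
$J'$ are mapped homeomorphically, by $f_k$ and $g_k$, onto the same arc of
$I_{k-1}$ in the same direction. Put $h_k=(g_k|_{J'})^{-1}h_{k-1}f_k$ on $J$,
and extend linearly over the remaining intervals of $I_k$.

If $x\in Z\setminus\{\bb\}$, then $x_k\in I_k$ for some $k$, and hence
$x_j\in I_j$ for all $j\ge k$. By \eqref{lift}, there is a unique point
$H(x)\in Z'\setminus\{\bb\}$ whose $j$-th coordinate is $h_j(x_j)$ for all these
$j$. The map $H$ is continuous on each $\pi_k^{-1}(I_k)$, and the interiors of
these sets cover $Z\setminus\{\bb\}$. The maps $h_k^{-1}$ give a continuous
inverse in the same way. Thus $H:Z\setminus\{\bb\}\to Z'\setminus\{\bb\}$ is a
homeomorphism, and it extends to the one-point compactifications $Z$ and $Z'$.
\end{proof}

\begin{theorem}\label{suff}
If $f,g\in\M$ and $\chi_f\sim_w\chi_g$, then there is a pointed homeomorphism
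from $\invlim f$ to $\invlim g$.
\end{theorem}

\begin{proof}
Take any Markov maps $s_i,t_i$ whose patterns are the substitutions
$\sigma_i,\tau_i$ of the weak equivalence. By keeping only the even, or only the
odd, coordinates, we identify the inverse limit of
$$X_n\xleftarrow{\ s_1\ }X_m\xleftarrow{\ t_1\ }X_n\xleftarrow{\ s_2\ }X_m
\xleftarrow{\ t_2\ }\cdots$$
with both $\invlim(s_it_i)$ and $\invlim(t_is_{i+1})$. By Lemma \ref{pattern},
these are homeomorphic to $\invlim f^{n_i}$ and $\invlim g^{m_i}$, which are
$\invlim f$ and $\invlim g$ with some coordinates omitted. All of these
homeomorphisms are pointed.
\end{proof}

For the converse we need just two properties of the projections.

\begin{lemma}\label{proj}
Let $f\in\M$, $Z=\invlim f$ and $k\ge0$. Then $p=\pi_k$ satisfies:
\begin{itemize}
\item[$i)$] $p$ is one-to-one on each connected subset of
$Z\setminus p^{-1}(b)$;
\item[$ii)$] for each letter $c$ there is a path $\gamma$ in $Z$ with
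$p\circ\gamma=c$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be a connected set as in $i)$. For $j\ge k$, the set $\pi_{j+1}(C)$ is
connected and misses $f^{-1}(b)$, so $f$ is one-to-one on it. Hence $x_j$
determines $x_{j+1}$ for $x\in C$, which proves $i)$.

Since $f$ is onto, each letter $c$ occurs in $\chi_f(c')$ for some letter $c'$.
Thus $c=f\circ c'\circ\theta$ for some map $\theta:[0,1]\to[0,1]$. So any path
of the form $c\circ\eta$ lifts through $f$ to a path $c'\circ\theta\circ\eta$ of
the same form. Lifting $c$ repeatedly gives the coordinates $k+1,k+2,\ldots$ of
a path as in $ii)$.
\end{proof}

For $f\in\M$, let $f_*(c)$ be the first letter of $\chi_f(c)$, and let
$\R(f)=\bigcap_{k\ge0}f_*^k(\A_n)$. This is the nonempty set of periodic letters
of $f_*$, and $f_*$ permutes it. We say that $f$ {\em folds} if some
$\chi_f^j(a)$, with $j\ge1$ and $a\in\A_n$, has a subword of the form $\bar cc$.
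Following \cite{BJV}, we call $b$ {\em distinguished} for $f$ if $f$ folds or
$\#\R(f)\ne2$, and write $\M^*$ for the set of such $f$.

\begin{prop}\label{base}
If $f\in\M^*$ and $g\in\M$, then every homeomorphism from $\invlim f$ to
$\invlim g$ is pointed.
\end{prop}

\begin{proof}
Call a point {\em regular} if it has an open neighborhood $U$ with a continuous
function $\phi:U\to\mathbb{R}$ that is one-to-one on each connected subset of
$U$. By Lemma \ref{proj}, every $x\ne\bb$ in $\invlim g$ is regular: if
$x_k\in S_i\setminus\{b\}$, take $\phi=a_i^{-1}\pi_k$ on
$\pi_k^{-1}(S_i\setminus\{b\})$. So it suffices to show that $\bb$ is not
regular in $\invlim f$.

If $\R(f)=\{c\}$, then for large $j$ every word $\chi_f^j(a)$ begins with $c$
and ends with $\bar c$, so $\chi_f^{2j}(a)$ contains $\bar cc$. Hence either
$\#\R(f)\ge3$ or $f$ folds. By Lemma \ref{pattern}, we may assume that each loop
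$f\circ a_i$ never pauses, and has unit speed on $[0,\frac13]$ and
$[\frac23,1]$. For $c\in\R(f)$, let $c_l$ be the letter of $\R(f)$ with
$f_*^l(c_l)=c$. Then
$$\alpha_c(t)=(c(t),c_1(t),c_2(t),\ldots),\qquad 0\le t\le\tfrac13,$$
defines arcs in $\invlim f$ that start at $\bb$ and are otherwise disjoint.
Suppose that $U$ and $\phi$ make $\bb$ regular, and choose
$\epsilon\in(0,\frac13]$ with every $\alpha_c([0,\epsilon])$ inside $U$. Then
$\phi$ embeds the union of these arcs in $\mathbb{R}$. So $\#\R(f)\le2$, and $f$
folds.

The letters $c$ for which $\bar cc$ occurs in some $\chi_f^j(a)$ form a nonempty
set that $f_*$ maps into itself. This set therefore contains a cycle of $f_*$.
Fix $c$ in that cycle. For each $l$, the word $\bar c_lc_l$ occurs in some
$\chi_f^j(a)$. Take a path $\gamma$ with $\pi_{l+j}\circ\gamma=a$. It is
one-to-one on $(0,1)$, and $\pi_l\circ\gamma=f^j\circ a$ runs through
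$\chi_f^j(a)$ without pausing. So a piece of $\gamma$ can be parametrized as an
arc $\gamma_l:[-\epsilon,\epsilon]\to\invlim f$ with
$\pi_l\gamma_l(t)=c_l(|t|)$. By \eqref{fibre}, $\gamma_l(t)\to\alpha_c(|t|)$
uniformly. For large $l$ the arc $\gamma_l$ lies in $U$, so $\phi\gamma_l(0)$ is
between $\phi\gamma_l(-\epsilon)$ and $\phi\gamma_l(\epsilon)$. In the limit
$\phi\alpha_c(0)=\phi\alpha_c(\epsilon)$, a contradiction.
\end{proof}

It remains to obtain a weak equivalence from a pointed homeomorphism. The next
lemma is the key step.

\begin{lemma}\label{close}
If $u$ and $v$ are Markov loops in $X_n$ with $d(u(t),v(t))<\frac14$ for all
$t$, then $w(u)=w(v)$.
\end{lemma}

\begin{proof}
In an excursion of $u$ with letter $c$, let $[s,t]$ be the time interval during
which $u$ runs from $c(\frac14)$ to $c(\frac34)$. Throughout $[s,t]$ the loop
$v$ stays in the open arc $c((0,1))$. It is before the midpoint $c(\frac12)$ at
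time $s$, and past it at time $t$. So $[s,t]$ lies in an excursion of $v$ with
letter $c$, and contains the one moment at which that excursion crosses the
midpoint. The intervals $[s,t]$ are disjoint, so distinct excursions of $u$ give
distinct excursions of $v$, in the same order. Thus $w(u)$ is a subsequence of
$w(v)$. By symmetry the two words are equal.
\end{proof}

Let $p:Z\to X_n$ and $q:Z\to X_m$ be maps with properties $i)$ and $ii)$ of
Lemma \ref{proj}. Call a path $\gamma:[0,1]\to Z$ {\em simple} if it is
one-to-one on $(0,1)$. The paths in $ii)$ are simple. By $i)$, if $\gamma$ is
simple and has its ends in $p^{-1}(b)$, then $p\circ\gamma$ is a Markov loop. We
say that $q$ {\em refines} $p$ if
$$q^{-1}(b)\subset p^{-1}(b)\qquad\text{and}\qquad
q(x)=q(y)\ \Longrightarrow\ d(p(x),p(y))<\tfrac14.$$

\begin{lemma}\label{factor}
If $q$ refines $p$, then there are possibly empty words $\sigma(c)$, $c\in\A_m$,
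such that $\sigma(\bar c)=\overline{\sigma(c)}$ and
$$w(p\circ\gamma)=\sigma(w(q\circ\gamma))$$
for every simple path $\gamma$ with ends in $q^{-1}(b)$.
\end{lemma}

\begin{proof}
Put $\sigma(c)=w(p\circ\gamma)$, where $\gamma$ is any path with
$q\circ\gamma=c$. By Lemma \ref{close}, this does not depend on the choice of
$\gamma$. Reversing $\gamma$ gives $\sigma(\bar c)=\overline{\sigma(c)}$. Now
let $\gamma$ be any simple path with ends in $q^{-1}(b)$. Over an excursion of
$q\circ\gamma$ with letter $c$, the loop $p\circ\gamma$ spells $\sigma(c)$.
Outside these excursions $q\circ\gamma=b$, and hence $p\circ\gamma=b$.
\end{proof}

\begin{theorem}\label{nec}
If $f,g\in\M$ and there is a pointed homeomorphism from $\invlim f$ to
$\invlim g$, then $\chi_f\sim_w\chi_g$.
\end{theorem}

\begin{proof}
By Lemma \ref{pattern}, we may assume that $f$ and $g$ are constant near $b$.
Use the homeomorphism to regard the two limits as one space $Z$, with base point
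$\bb$ and with projections $p_k$ (for $f$) and $q_l$ (for $g$).

Fix $k$. Since $p_k=f\circ p_{k+1}$, the set $p_k^{-1}(b)$ is a neighborhood of
$\bb$. By \eqref{fibre}, the fibers of $q_l$ become uniformly small as
$l\to\infty$, and the fiber $q_l^{-1}(b)$ contains $\bb$. As $p_k$ is uniformly
continuous, $q_l$ refines $p_k$ for all large $l$. The same holds with $p$ and
$q$ exchanged. So there are $k_0<k_1<\cdots$ and $l_0<l_1<\cdots$ such that each
term of
$$p_{k_0},\ q_{l_0},\ p_{k_1},\ q_{l_1},\ \ldots$$
refines the one before it. Lemma \ref{factor} gives $\sigma_i$ for the pair
$p_{k_i},q_{l_i}$ and $\tau_i$ for the pair $q_{l_i},p_{k_{i+1}}$. Given a
letter $a$, take a path $\gamma$ with $p_{k_{i+1}}\circ\gamma=a$. Then
$$\chi_f^{k_{i+1}-k_i}(a)=w(p_{k_i}\circ\gamma)
=\sigma_i(w(q_{l_i}\circ\gamma))=\sigma_i\tau_i(a).$$
In the same way $\chi_g^{l_{i+1}-l_i}=\tau_i\sigma_{i+1}$. These identities show
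that no $\tau_i$ or $\sigma_{i+1}$, $i\ge0$, sends a letter to the empty word.
Hence $\sigma_i,\tau_i$, $i\ge1$, are substitutions that realize
$\chi_f\sim_w\chi_g$.
\end{proof}

\begin{theorem}[Barge, Jacklitch and Vago]\label{main}
For $f,g\in\M^*$, the spaces $\invlim f$ and $\invlim g$ are homeomorphic if and
only if $\chi_f\sim_w\chi_g$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{suff}. Necessity follows from Proposition \ref{base}
and Theorem \ref{nec}.
\end{proof}

The proof shows that it is enough for one of the two maps to lie in $\M^*$.

\section{Applications}
Theorems \ref{suff} and \ref{nec} do not require $b$ to be distinguished. Since
$\invlim f$ is the one-point compactification of $\invlim f\setminus\{\bb\}$,
they give the following (compare \cite[Lemma 1.15]{BJV}).

\begin{corollary}\label{punct}
For $f,g\in\M$, the spaces $\invlim f\setminus\{\bb\}$ and
$\invlim g\setminus\{\bb\}$ are homeomorphic if and only if
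$\chi_f\sim_w\chi_g$.
\end{corollary}

The one-dimensional unstable manifolds studied in \cite{BJV} are identified with
punctured limits of this kind in \cite[Proposition 2.5]{BJV}. So their
classification by weak equivalence, \cite[Theorem 2.6]{BJV}, does not need the
hypothesis that they be distinguished at infinity.

The bonding maps and the number of circles may also vary with the level. For
pointed flow equivalences of flow spaces, a result of this type is proved in
\cite{CH}. Here folds, branch points and reversals of orientation are allowed.

\begin{theorem}\label{seq}
Let $(f_k)$ and $(g_l)$ be inverse sequences of surjective Markov maps between
wedges of circles. There is a pointed homeomorphism from $\invlim f_k$ to
$\invlim g_l$ if and only if there are $k_1<k_2<\cdots$, $l_1<l_2<\cdots$ and
substitutions $\sigma_i,\tau_i$ such that, for all $i\ge1$,
$$\sigma_i\tau_i=\chi_{f_{k_i+1}}\cdots\chi_{f_{k_{i+1}}},\qquad
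\tau_i\sigma_{i+1}=\chi_{g_{l_i+1}}\cdots\chi_{g_{l_{i+1}}}.$$
\end{theorem}

\begin{proof}
The proofs of Lemmas \ref{pattern} and \ref{proj} treat one bonding map at a
time, and never use that its domain and range are the same wedge. The proofs of
Theorems \ref{suff} and \ref{nec} therefore apply, with powers of $f$ and $g$
replaced by compositions of consecutive bonding maps.
\end{proof}

\end{document}
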